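\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{claim}[defn]{Claim}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{fact}[defn]{Fact}
\newtheorem{conv}[defn]{Convention}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{qst}[defn]{Question}
\newtheorem{thmlit}{Theorem}
\renewcommand{\thethmlit}{\Alph{thmlit}}
\newtheorem*{thmmain}{Main Theorem}

\newcommand{\step}[1]{\par\vspace{2mm}\noindent\emph{#1}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\gee}{\mathcal{G}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\fin}[1]{[#1]^{<\aleph_0}}

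\title[Weak $P$-points at singular cardinals]{Weak $P$-points at singular cardinals from an independent family of small range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Kunen proved that for regular $\kappa$, the space $u(\kappa)$ of uniform ultrafilters on $\kappa$ has a weak $P_{\kappa^+}$-point, that is, a point which is not in the closure of any set of at most $\kappa$ other points. We settle the remaining case: in ZFC, such points exist for every singular $\kappa$, and they may be chosen regular and good. More generally, every compact extremally disconnected space of weight at most $2^\kappa$ embeds in $u(\kappa)$ as a weak $P_{\kappa^+}$-set. The proof combines independent functions of small range with a collision function, which resembles the one Malliaris and Shelah used to saturate ultrapowers of the random graph.
\end{abstract}

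\maketitle

\section{Introduction}

A basic question about a space of ultrafilters is how far its points can lie from its small subsets. For ultrafilters on $\omega$ this was answered by Kunen's construction of weak $P$-points, and for uniform ultrafilters on a regular cardinal by Baker and Kunen. This paper treats singular cardinals. In \S\ref{i:known} we state the problem and review the earlier results. In \S\ref{i:main} we describe a related idea from the study of Keisler's order and state the main result, Theorem \ref{t:main}. In \S\ref{i:sources} we identify the other sources of the proof.

\subsection{Weak $P$-points and uniform ultrafilters}\label{i:known}
An ultrafilter on $\kappa$ is \emph{uniform} if all its members have size $\kappa$. These ultrafilters form a closed subspace $u(\kappa)$ of $\beta\kappa$.

\begin{defn}
A closed subset $K$ of a space $X$ is a \emph{weak $P_\lambda$-set} if $K\cap\cl(Y)=\emptyset$ whenever $Y\subseteq X\setminus K$ and $|Y|<\lambda$. A point $x$ is a \emph{weak $P_\lambda$-point} if $\{x\}$ is a weak $P_\lambda$-set.
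\end{defn}

\begin{thmlit}\emph{(Kunen \cite{Ku80})}\label{t:kunen}
The space $u(\omega)$ has a weak $P_{\aleph_1}$-point. In fact, it has a point $x$ which is not in the closure of any c.c.c.\ subspace of $u(\omega)\setminus\{x\}$.
\end{thmlit}

Simon \cite{Si} extended this from points to embedded copies of extremally disconnected spaces. Baker and Kunen then found a common generalization of the construction of weak $P$-points and the construction of good ultrafilters.

\begin{thmlit}\emph{(Baker and Kunen 2001 \cite{BK1}; see also \cite{BK2})}\label{t:bk}
If $\kappa$ is regular, there is a good ultrafilter on $\kappa$ which is a weak $P_{\kappa^+}$-point of $u(\kappa)$.
\end{thmlit}

Their theorem leaves the following problem, which to our knowledge has remained open.

\begin{qst}\label{q:bk}
If $\kappa$ is singular, does $u(\kappa)$ have a weak $P_{\kappa^+}$-point?
\end{qst}

\subsubsection{Why are the sets of size exactly $\kappa$ the difficult ones?}
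Sets of size less than $\kappa$ are taken care of by goodness; see \cite{BK1,BK2}. Sets of size $\kappa$ behave differently, since every ultrafilter on $\kappa$ is a limit of the $\kappa$ principal ones. So any argument must use the uniformity of the points to be avoided. This means working modulo the ideal $[\kappa]^{<\kappa}$. For regular $\kappa$ this ideal is $\kappa$-complete, which allows one to diagonalize against $\kappa$ requirements. For singular $\kappa$ it is only $\cf(\kappa)$-complete.

One cannot ask in ZFC to avoid all sets of size $\kappa^+$. The space $u(\kappa)$ has weight $2^\kappa$ and no isolated points, so if $2^\kappa=\kappa^+$ it has no weak $P_{\kappa^{++}}$-point.

\subsection{Background to the main theorem}\label{i:main}
One device in our proof has a counterpart in a result about saturation of ultrapowers. We quote it for its method and will not need its terminology later.

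\begin{thmlit}\emph{(Malliaris and Shelah \cite{MS})}\label{t:ms}
Let $\aleph_0\le\mu\le\lambda=|I|$. If $(I,\de,\gee)$ is a $(\lambda,\mu)$-good triple and $\de$ is regular and excellent, then $\de$ extends to an ultrafilter whose ultrapowers of the random graph are $\lambda^+$-saturated.
\end{thmlit}

In that theorem the independent functions may take far fewer values than there are parameters in the type to be realized. Malliaris and Shelah define the set attached to a parameter piece by piece along a partition. Parameters which coincide on a piece consult the same function of small range there. A \emph{collision function}, defined by taking a least index, keeps the instructions consistent.

We use a variant of this least-index rule, with a partition of the index set into $\cf(\kappa)$ pieces, each of size less than $\kappa$. We need $\kappa^+$ sets, and on each piece their indices collide into fewer than $\kappa$ classes. For every suitable way of cutting an initial segment of $\kappa^+$ into $\cf(\kappa)$ intervals, a collision function guesses from the class of an index which interval it came from. For each index, the guess is wrong only on a set of size less than $\kappa$, and uniform ultrafilters cannot see such errors. We can therefore provide for all the ways of cutting at once, and select one after the points to be avoided are given.

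\begin{thmmain}
Let $\kappa$ be singular and let $\ba$ be a nontrivial complete Boolean algebra with $|\ba|\le 2^\kappa$. There is a regular, good filter $\de$ on $\kappa$, containing every set whose complement has size less than $\kappa$, such that:
\begin{enumerate}
\item $\mcp(\kappa)/\de\cong\ba$;
\item the ultrafilters extending $\de$ form a weak $P_{\kappa^+}$-set in $u(\kappa)$.
\end{enumerate}
\end{thmmain}

The case $\ba=\{0,1\}$ answers Question \ref{q:bk}. No assumption is made on the cofinality of $\kappa$ or on cardinal arithmetic. Together with Theorem \ref{t:bk}, this shows that $u(\kappa)$ has a good weak $P_{\kappa^+}$-point for every infinite $\kappa$.

We prove somewhat more than (2), in the spirit of the second part of Theorem \ref{t:kunen}. The set to be avoided may be any union of $\kappa$ subspaces, each of cellularity less than $\kappa$.

\subsection{Other sources of the construction}\label{i:sources}
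Building a filter while spending the members of an independent family is Kunen's method \cite{Ku72}, and Step 10 below is his argument for goodness. The independent family is that of Engelking and Kar\l owicz \cite{EK}, formed separately on each piece. Obtaining a prescribed complete quotient by making it dense is the algebraic form of the irreducible map argument used in \cite{Si} and \cite{BK1}. The plan of avoiding $\kappa$ points by means of $\kappa^+$ neighborhoods with controlled intersections comes from \cite{Ku80} and \cite{BK1}.

What we add is the refinement property of Definition \ref{d:interval}, and the proof, in Steps 5--9, that it can be arranged at a singular cardinal.

\section{Preliminaries}

This section defines good filters and interval refinements, and shows that the latter give the topological conclusion.

\begin{conv}\label{conv}
Throughout, $\kappa$ is singular and $\theta=\cf(\kappa)$. Fix a strictly increasing sequence of cardinals $\langle\mu_l:l<\theta\rangle$ with limit $\kappa$ and $\mu_0\ge\theta$. Put $\kappa_l=\mu_l^+$. ``For large $l$'' means for all $l$ in some final segment of $\theta$.

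The index set $I$ has size $\kappa$. A subset of $I$ is \emph{small} if it has size less than $\kappa$, and \emph{co-small} if its complement is small. We write $A\subseteq^*B$ when $A\setminus B$ is small.
\end{conv}

The sets $\widehat A=\{V\in u(I):A\in V\}$, for $A\subseteq I$, form a clopen base of the space $u(I)$ of uniform ultrafilters on $I$. If a filter $\de$ contains the co-small sets, all ultrafilters extending it are uniform, and we denote the set of them by $K(\de)$. The filter generated by a family $\mcc$ is written $\fil(\mcc)$.

\begin{defn}\emph{(Regular and good filters; see Keisler \cite{Ke})}
A filter $\de$ on $I$ is \emph{regular} if it contains sets $A_\alpha$, $\alpha<\kappa$, such that each point of $I$ lies in $A_\alpha$ for only finitely many $\alpha$.

Call $a:\fin{\kappa}\to\mcp(I)$ \emph{monotone} if $r\subseteq r'$ implies $a(r')\subseteq a(r)$. The filter $\de$ is \emph{good} if for every monotone $a:\fin{\kappa}\to\de$ there is $b:\fin{\kappa}\to\de$ such that $b(r)\subseteq a(r)$ and $b(r\cup r')=b(r)\cap b(r')$ for all $r,r'$.
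\end{defn}

\begin{defn}\label{d:interval}\emph{(Interval refinements)}
Let $\sigma\le\mu$ be infinite cardinals.
\begin{enumerate}
\item A \emph{$(\sigma,\mu)$-ladder} is a strictly increasing continuous sequence $e=\langle e_j:j\le\sigma\rangle$ of ordinals below $\mu^+$, with $e_0=0$. Thus the intervals $[e_j,e_{j+1})$, $j<\sigma$, partition $e_\sigma$.
\item Let $\langle A_j:j<\sigma\rangle$ be a sequence of subsets of $I$. A \emph{$(\sigma,\mu)$-interval refinement} of it consists of sets $B_\nu\subseteq I$ for $\nu<\mu^+$, and a set $C_e\subseteq I$ for each $(\sigma,\mu)$-ladder $e$, such that
\[
 e_j\le\nu<e_{j+1}\quad\Longrightarrow\quad B_\nu\cap C_e\subseteq^* A_j .
\]
\item A filter $\de$ \emph{has $(\sigma,\mu)$-interval refinements} if every $\sigma$-sequence of members of $\de$ has such a refinement consisting of members of $\de$.
\item The \emph{relevant pairs} are $(\theta,\kappa)$ and the pairs $(\mu,\mu)$ with $\aleph_0\le\mu<\kappa$.
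\end{enumerate}
\end{defn}

It is essential in (2) that the sets $B_\nu$ do not depend on the ladder.

Recall that a space $Y$ has \emph{cellularity} $c(Y)\le\mu$ if every family of pairwise disjoint nonempty open subsets of $Y$ has size at most $\mu$.

\begin{claim}\label{c:avoid}
Suppose that $\de$ has $(\sigma,\mu)$-interval refinements. Let $Y\subseteq u(I)$ and let $A_j\in\de$ for $j<\sigma$. Assume that:
\begin{enumerate}
\item[(a)] $c(Y)\le\mu$;
\item[(b)] $\bigcup_{j<\sigma}(Y\setminus\widehat{A_j})$ is dense in $Y$.
\end{enumerate}
Then $\widehat Z\cap Y=\emptyset$ for some $Z\in\de$.
\end{claim}

\begin{proof}
Let the sets $B_\nu,C_e\in\de$ be a $(\sigma,\mu)$-interval refinement of $\langle A_j:j<\sigma\rangle$. In this proof, open sets and closures are taken in $Y$. For $\gamma<\delta\le\mu^+$ put
\[
 O(\gamma,\delta)=Y\cap\bigcup_{\gamma\le\nu<\delta}\widehat{B_\nu},
 \qquad L_\gamma=\cl O(\gamma,\mu^+).
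\]

The decreasing sequence $\langle L_\gamma:\gamma<\mu^+\rangle$ is eventually constant. Otherwise there is an increasing sequence $\langle\gamma_\xi:\xi<\mu^+\rangle$ with $L_{\gamma_{\xi+1}}\ne L_{\gamma_\xi}$ for all $\xi$. The open sets $O(\gamma_\xi,\mu^+)\setminus L_{\gamma_{\xi+1}}$ are then nonempty and pairwise disjoint, contrary to (a). Let $L=L_{\gamma_*}$ be the eventual value, so $L\subseteq L_\gamma$ for every $\gamma$.

Next, for each $\gamma<\mu^+$ there is $\delta\in(\gamma,\mu^+)$ such that $L\subseteq\cl O(\gamma,\delta)$. To see this, take a maximal pairwise disjoint family of nonempty open sets, each contained in some $\widehat{B_\nu}$ with $\nu\ge\gamma$. Its union is dense in $O(\gamma,\mu^+)$. It has at most $\mu$ members, so its union lies in $O(\gamma,\delta)$ for some $\delta<\mu^+$.

Since $\sigma<\mu^+$, we can now choose by recursion a $(\sigma,\mu)$-ladder $e$ with
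\[
 L\subseteq\cl O(e_j,e_{j+1})\qquad\text{for all }j<\sigma .
\]
Let $Z=B_{\gamma_*}\cap C_e\in\de$, and suppose that $\widehat Z\cap Y\neq\emptyset$. By (b), the open set $W=(\widehat Z\cap Y)\setminus\widehat{A_j}$ is nonempty for some $j<\sigma$. As $W\subseteq Y\cap\widehat{B_{\gamma_*}}\subseteq L$, the set $W$ meets $\widehat{B_\nu}$ for some $\nu\in[e_j,e_{j+1})$. A point of this intersection is a uniform ultrafilter containing the small set $(B_\nu\cap C_e)\setminus A_j$, a contradiction.
\end{proof}

\begin{defn}
A space is \emph{narrow} if it is the union of at most $\kappa$ subspaces, each of cellularity less than $\kappa$. In particular, every space of size at most $\kappa$ is narrow.
\end{defn}

\begin{cor}\label{c:narrow}
Suppose that $\de$ contains the co-small sets and has $(\sigma,\mu)$-interval refinements for every relevant pair. Then $K(\de)\cap\cl(Y)=\emptyset$ for every narrow $Y\subseteq u(I)\setminus K(\de)$.
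\end{cor}

\begin{proof}
It suffices to find $Z\in\de$ with $\widehat Z\cap Y=\emptyset$.

Suppose first that $c(Y)\le\mu$, where $\aleph_0\le\mu<\kappa$. The sets $Y\setminus\widehat A$, for $A\in\de$, form a base of $Y$. Indeed, given $V\in Y$ and $S\in V$, choose $A'\in\de\setminus V$ and let $A=A'\cup(I\setminus S)$. Then $V\in Y\setminus\widehat A\subseteq\widehat S$. A maximal pairwise disjoint family of nonempty sets from this base has dense union and size at most $\mu$. Enumerate the corresponding members of $\de$ in a sequence of length $\mu$, padding with $I$ if necessary. Claim \ref{c:avoid} for the pair $(\mu,\mu)$ gives $Z$.

In general, write $Y=\bigcup_{\alpha<\kappa}Y'_\alpha$ with $c(Y'_\alpha)<\kappa$. For $j<\theta$ put
\[
 Y_j=\bigcup\{Y'_\alpha:\alpha<\kappa_j\text{ and }c(Y'_\alpha)\le\kappa_j\}.
\]
Then $Y=\bigcup_{j<\theta}Y_j$, $c(Y_j)\le\kappa_j$ and $c(Y)\le\kappa$. By the first case there are $A_j\in\de$ with $\widehat{A_j}\cap Y_j=\emptyset$. Hence $Y=\bigcup_{j<\theta}(Y\setminus\widehat{A_j})$, and Claim \ref{c:avoid} for the pair $(\theta,\kappa)$ gives $Z$.
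\end{proof}

We also use two standard facts, whose proofs are recalled in the Appendix.

\begin{fact}\label{f:increasing}
There is a sequence $\langle f_\nu:\nu<\kappa^+\rangle$ in $\prod_{l<\theta}\kappa_l$ such that whenever $\gamma<\nu$, we have $f_\gamma(l)<f_\nu(l)$ for large $l$.
\end{fact}

\begin{fact}\label{f:dense}
If a dense subalgebra of a Boolean algebra is complete, then it is the whole algebra.
\end{fact}

\section{Main Theorem}

It remains to build a filter to which Corollary \ref{c:narrow} applies. Since sets of size at most $\kappa$ are narrow, the following statement includes the Main Theorem.

\begin{theorem}\label{t:main}
Let $\kappa$ be singular, and let $\ba$ be a nontrivial complete Boolean algebra with $|\ba|\le2^\kappa$. There is a filter $\de$ on a set $I$ of size $\kappa$ such that:
\begin{enumerate}
\item $\de$ contains the co-small sets, and is regular and good;
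\item $\mcp(I)/\de\cong\ba$;
\item $\de$ has $(\sigma,\mu)$-interval refinements for every relevant pair;
\item $K(\de)$ is disjoint from the closure of every narrow subspace of $u(I)\setminus K(\de)$.
\end{enumerate}
\end{theorem}

Steps 1--4 set up the induction. Steps 5--9 add one interval refinement. Steps 10 and 11 provide for goodness and for the quotient.

\step{1. The independent family.}
For $l<\theta$, let $I_l$ be the set of triples $(l,s,F)$ with $s\in\fin{\kappa_l}$ and $F:\mcp(s)\to\fin{\kappa_l}$. Let $I=\bigcup_{l<\theta}I_l$, and write $l(z)=l$ for $z\in I_l$. Then $|I_l|=\kappa_l$ and $|I|=\kappa$. Each set $I_{\ge l}=\{z\in I:l(z)\ge l\}$ is co-small.

For $X\subseteq\kappa$ define a function $R_X$ on $I$ by
\[
 R_X(l,s,F)=F(X\cap s).
\]
On $I_l$, the values of $R_X$ are finite subsets of $\kappa_l$. We may view it there as $\kappa_l$ two-valued functions, the $\xi$th of which says whether $\xi\in R_X(z)$.

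A \emph{pattern} is an element of $\prod_{l<\theta}\fin{\kappa_l}$. Suppose that $P$ assigns a pattern $P(X)$ to each $X$ in a finite set $\dom P\subseteq\mcp(\kappa)$. The \emph{box} of $P$ is
\[
 [P]=\{z\in I: R_X(z)=P(X)(l(z))\text{ for all }X\in\dom P\}.
\]
It is a box \emph{over} $\gee$ if $\dom P\subseteq\gee$. If $P$ and $P'$ have disjoint domains, then $[P]\cap[P']=[P\cup P']$.

\begin{claim}\label{c:box}
Every box has size $\kappa$.
\end{claim}

\begin{proof}
Choose a finite $s_0\subseteq\kappa$ on which the members of $\dom P$ have distinct traces. For large $l$ we have $s_0\subseteq\kappa_l$. For such $l$ and any finite $s$ with $s_0\subseteq s\subseteq\kappa_l$, there is $F$ with $F(X\cap s)=P(X)(l)$ for all $X\in\dom P$. So $|[P]\cap I_l|=\kappa_l$ for large $l$.
\end{proof}

\step{2. The functions reserved for $\ba$.}
Partition $\mcp(\kappa)$ into two sets $\gee_0$ and $\mch$, each of size $2^\kappa$. For $X\in\mch$ put $E_X=\{z\in I:R_X(z)=\emptyset\}$. Both $E_X$ and its complement contain a box over $\{X\}$, given by the constant patterns $\emptyset$ and $\{0\}$ respectively. By Claim \ref{c:box}, the sets $E_X$ freely generate a subalgebra $\fa$ of $\mcp(I)$. Every nonempty member of $\fa$ contains a box over $\mch$.

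Fix any surjective homomorphism $\pi:\fa\to\ba$.

\step{3. Approximations.}
An \emph{approximation} is a pair $(\de,\gee)$ such that:
\begin{enumerate}
\item[(a)] $\de$ is a filter on $I$ containing the co-small sets and $\pi^{-1}(\{1\})$;
\item[(b)] $\gee\subseteq\gee_0$;
\item[(c)] $Z\cap E\cap[P]\ne\emptyset$ for every $Z\in\de$, every $E\in\fa$ with $\pi(E)\ne0$, and every box $[P]$ over $\gee$.
\end{enumerate}

Let $\de_0$ be generated by the sets required in (a). Then $(\de_0,\gee_0)$ is an approximation. For if $\pi(E')=1$ and $\pi(E)\neq0$, then $E'\cap E$ is nonempty and so contains a box over $\mch$. Its intersection with a box over $\gee_0$ therefore has size $\kappa$, and meets every co-small set.

Given a chain of approximations in which the filters increase and the sets $\gee$ decrease, the union of the filters and the intersection of the sets $\gee$ again form an approximation.

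\step{4. Spending one function.}

\begin{claim}\label{c:spend}
Let $(\de,\gee)$ be an approximation, $X\in\gee$ and $\mcc\subseteq\mcp(I)$. Suppose that for every finite $\mcc'\subseteq\mcc$ there are $Z'\in\de$ and a pattern $p$ with
\[
 Z'\cap[X\mapsto p]\subseteq\bigcap\mcc'.
\]
Then $(\fil(\de\cup\mcc),\gee\setminus\{X\})$ is an approximation.
\end{claim}

\begin{proof}
Every member of the new filter contains a set $Z\cap[X\mapsto p]$ with $Z\in\de$. If $[P]$ is a box over $\gee\setminus\{X\}$, then $[X\mapsto p]\cap[P]$ is a box over $\gee$. So (c) for the new pair follows from (c) for the old one.
\end{proof}

\step{5. The key inductive step.}

\begin{claim}\label{c:key}
Suppose that:
\begin{enumerate}
\item[(a)] $(\de,\gee)$ is an approximation and $X\in\gee$;
\item[(b)] $(\sigma,\mu)$ is a relevant pair;
\item[(c)] $A_j\in\de$ for $j<\sigma$.
\end{enumerate}
Then there is an approximation $(\de',\gee\setminus\{X\})$ such that $\de'\supseteq\de$ and $\de'$ contains a $(\sigma,\mu)$-interval refinement of $\langle A_j:j<\sigma\rangle$.
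\end{claim}

We keep the data of this claim fixed in Steps 6--9, which prove it.

\step{6. Representing the indices on each piece.}
We choose functions $f_\nu\in\prod_{l<\theta}\kappa_l$, for $\nu<\mu^+$, with the following property.
\begin{enumerate}
\item[$(*)$] If $\nu<\mu^+$, $w\subseteq\nu$ and $|w|<\sigma$, then there is $l_0<\theta$ such that $f_\gamma(l)<f_\nu(l)$ for all $\gamma\in w$ and all $l\ge l_0$.
\end{enumerate}
If $\sigma=\mu<\kappa$, let $f_\nu(l)=\nu$ when $\mu^+\le\kappa_l$, and let $f_\nu(l)=0$ otherwise. If $(\sigma,\mu)=(\theta,\kappa)$, use the sequence of Fact \ref{f:increasing}. In this case $(*)$ holds because $|w|<\theta$ and $\theta$ is regular.

On the piece $I_l$, the index $\nu$ is represented by $f_\nu(l)$. When $\mu=\kappa$, many indices necessarily have the same representative.

\step{7. The collision function.}
Let $e$ be a $(\sigma,\mu)$-ladder. For $l<\theta$ and $\xi<\kappa_l$, put
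\[
 \rho_e(l,\xi)=\min\{j<\sigma:\xi<f_{e_{j+1}}(l)\},
\]
provided that this set is nonempty and that $\xi<f_{e_\sigma}(l)$. In all other cases $\rho_e(l,\xi)$ is undefined.

\begin{claim}\label{c:collision}
Let $e$ be a $(\sigma,\mu)$-ladder and $\nu<\mu^+$.
\begin{enumerate}
\item If $e_j\le\nu<e_{j+1}$, then $\rho_e(l,f_\nu(l))=j$ for large $l$.
\item If $\nu\ge e_\sigma$, then $\rho_e(l,f_\nu(l))$ is undefined for large $l$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Since $\nu<e_{j+1}<e_\sigma$, for large $l$ we have both $f_\nu(l)<f_{e_{j+1}}(l)$ and $f_\nu(l)<f_{e_\sigma}(l)$. So the value is defined and is at most $j$.

For $i<j$ we have $e_{i+1}\le e_j\le\nu$. Apply $(*)$ to $w=\{e_{i+1}:i<j\}\setminus\{\nu\}$, which has size less than $\sigma$. We find that for large $l$, the inequalities $f_{e_{i+1}}(l)\le f_\nu(l)$ hold for all $i<j$ simultaneously. So the value is at least $j$.

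(2) For large $l$ we have $f_\nu(l)\ge f_{e_\sigma}(l)$.
\end{proof}

Because $e$ is continuous and $e_0=0$, these two cases cover every $\nu<\mu^+$. Step 9 depends on this.

\step{8. The refinement.}
For $\nu<\mu^+$ define
\[
 B_\nu=\bigcup_{l<\theta}\{z\in I_l: f_\nu(l)\in R_X(z)\}.
\]
For each $(\sigma,\mu)$-ladder $e$, let $C_e$ be the set of $z\in I$ such that
\[
 \text{for all }\xi\in R_X(z)\text{ and }j<\sigma,\qquad
 \rho_e(l(z),\xi)=j\ \Longrightarrow\ z\in A_j .
\]

These sets form an interval refinement. Indeed, let $e_j\le\nu<e_{j+1}$. By Claim \ref{c:collision} there is $l_0$ such that $\rho_e(l,f_\nu(l))=j$ for all $l\ge l_0$. If $z\in B_\nu\cap C_e\cap I_{\ge l_0}$, then $\xi=f_\nu(l(z))$ belongs to $R_X(z)$, and the definition of $C_e$ gives $z\in A_j$. Since $I_{\ge l_0}$ is co-small, $B_\nu\cap C_e\subseteq^*A_j$.

\step{9. Proof of Claim \ref{c:key}.}
Let $\mcc$ consist of all the sets $B_\nu$ and $C_e$. We check the hypothesis of Claim \ref{c:spend}.

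Let $r\subseteq\mu^+$ be finite, and let $Q$ be a finite set of ladders. Put
\[
 J=\{j<\sigma: e_j\le\nu<e_{j+1}\text{ for some }e\in Q\text{ and }\nu\in r\}.
\]
This set has at most $|Q|\cdot|r|$ elements. By Claim \ref{c:collision} there is $l_*<\theta$ such that for all $l\ge l_*$, $e\in Q$ and $\nu\in r$, the value $\rho_e(l,f_\nu(l))$ is either undefined or in $J$. Let
\[
 Z'=I_{\ge l_*}\cap\bigcap_{j\in J}A_j\in\de,
\]
and let $p$ be the pattern given by $p(l)=\{f_\nu(l):\nu\in r\}$.

Suppose $z\in Z'\cap[X\mapsto p]$, and let $l=l(z)$. Then $R_X(z)=\{f_\nu(l):\nu\in r\}$, so $z\in B_\nu$ for every $\nu\in r$. Now let $e\in Q$ and $\xi\in R_X(z)$, and suppose $\rho_e(l,\xi)=j$. Since $\xi=f_\nu(l)$ for some $\nu\in r$, and $l\ge l_*$, we have $j\in J$. Hence $z\in A_j$. This shows that $z\in C_e$ for every $e\in Q$.

Thus Claim \ref{c:spend} applies, and $\de'=\fil(\de\cup\mcc)$ is as required. \qed

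\step{10. Goodness and regularity.}

\begin{claim}\label{c:good}
Let $(\de,\gee)$ be an approximation, $X\in\gee$, and let $a:\fin{\kappa}\to\de$ be monotone. For $r\in\fin{\kappa}$ put
\[
 b(r)=\{z\in I:r\subseteq R_X(z)\text{ and }z\in a(R_X(z))\}.
\]
Then:
\begin{enumerate}
\item $b(r)\subseteq a(r)$ and $b(r\cup r')=b(r)\cap b(r')$ for all $r,r'$;
\item each $z\in I$ lies in $b(\{\alpha\})$ for only finitely many $\alpha<\kappa$;
\item $(\fil(\de\cup\{b(r):r\in\fin{\kappa}\}),\gee\setminus\{X\})$ is an approximation.
\end{enumerate}
\end{claim}

\begin{proof}
Clause (1) follows from the definition and monotonicity. Clause (2) holds because $R_X(z)$ is finite.

For (3), clause (1) reduces the hypothesis of Claim \ref{c:spend} to the case of a single set $b(r)$. Choose $l_*$ with $r\subseteq\kappa_{l_*}$, and let $p(l)=r\cap\kappa_l$. Then $a(r)\cap I_{\ge l_*}\cap[X\mapsto p]\subseteq b(r)$.
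\end{proof}

\step{11. Dealing with an arbitrary subset of $I$.}

\begin{claim}\label{c:decide}
Let $(\de,\gee)$ be an approximation and $S\subseteq I$. There is an approximation $(\de',\gee')$, with $\de'\supseteq\de$ and $\gee'$ a cofinite subset of $\gee$, such that one of the following holds:
\begin{enumerate}
\item $I\setminus S\in\de'$;
\item $Z\cap E\subseteq S$ for some $Z\in\de'$ and some $E\in\fa$ with $\pi(E)\ne0$.
\end{enumerate}
\end{claim}

\begin{proof}
If $(\fil(\de\cup\{I\setminus S\}),\gee)$ is an approximation, it satisfies (1). Otherwise there are $Z_0\in\de$, $E\in\fa$ with $\pi(E)\ne0$, and a box $[P]$ over $\gee$, such that $Z_0\cap E\cap[P]\subseteq S$. Put $\de'=\fil(\de\cup\{[P]\})$ and $\gee'=\gee\setminus\dom P$. This is an approximation, since the intersection of $[P]$ with a box over $\gee'$ is a box over $\gee$. Clause (2) holds with $Z=Z_0\cap[P]$.
\end{proof}

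\begin{proof}[Proof of Theorem \ref{t:main}]
A \emph{task} is one of the following:
\begin{enumerate}
\item[(i)] a relevant pair $(\sigma,\mu)$ together with a $\sigma$-sequence of subsets of $I$;
\item[(ii)] a monotone function $\fin{\kappa}\to\mcp(I)$;
\item[(iii)] a subset of $I$.
\end{enumerate}
There are $2^\kappa$ tasks. List them in a sequence of length $2^\kappa$ in which each occurs cofinally often.

Starting from $(\de_0,\gee_0)$, we choose approximations $(\de_\alpha,\gee_\alpha)$ for $\alpha\le2^\kappa$, with $\de_\alpha$ increasing and $\gee_\alpha$ decreasing. At limit stages take the union of the filters and the intersection of the sets $\gee_\alpha$. Each successor stage will remove only finitely many members of $\gee_\alpha$. Hence $|\gee_0\setminus\gee_\alpha|\le|\alpha|+\aleph_0$, and $\gee_\alpha\ne\emptyset$ for $\alpha<2^\kappa$.

At stage $\alpha+1$ consider the $\alpha$th task. If it is of type (i) or (ii), and all the sets occurring in it belong to $\de_\alpha$, choose $X\in\gee_\alpha$ and apply Claim \ref{c:key} or Claim \ref{c:good} respectively. If it is of type (iii), apply Claim \ref{c:decide}. In any other case make no change. Let $\de=\de_{2^\kappa}$.

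Since $\cf(2^\kappa)>\kappa$, any $\kappa$ members of $\de$ lie in a single $\de_\alpha$ with $\alpha<2^\kappa$. So every task of type (i) or (ii) whose sets belong to $\de$ was carried out. This gives clause (3) and goodness. Regularity follows from Claim \ref{c:good}(2), for instance for the constant function with value $I$. Thus (1) holds, and (4) follows by Corollary \ref{c:narrow}.

For (2), let $E\in\fa$. By clauses (a) and (c) of Step 3, $E/\de=0$ if and only if $\pi(E)=0$. Therefore $\pi(E)\mapsto E/\de$ is a well-defined embedding of $\ba$ into $\mcp(I)/\de$. If $S/\de\ne0$, then the second alternative of Claim \ref{c:decide} occurred when $S$ was treated. So $0\neq E/\de\le S/\de$ for some $E\in\fa$. The image of $\ba$ is thus dense, and by Fact \ref{f:dense} it is all of $\mcp(I)/\de$.
\end{proof}

\begin{cor}
Let $\kappa$ be singular.
\begin{enumerate}
\item The regular good ultrafilters which are weak $P_{\kappa^+}$-points of $u(\kappa)$ form a dense set of size $2^{2^\kappa}$.
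\item Every nonempty compact Hausdorff extremally disconnected space of weight at most $2^\kappa$ is homeomorphic to a weak $P_{\kappa^+}$-set in $u(\kappa)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $\ba=\{0,1\}$, so that $\de$ is an ultrafilter. Step 2 allows $2^{2^\kappa}$ choices of $\pi$. They yield distinct ultrafilters, because $\de\cap\fa=\pi^{-1}(\{1\})$.

For density, let $A\subseteq\kappa$ have size $\kappa$. A bijection from $I$ to $A$ induces a homeomorphism of $u(I)$ onto the clopen set $\widehat A\subseteq u(\kappa)$, and it preserves regularity and goodness. A weak $P_{\kappa^+}$-point of a clopen subspace is one of the whole space.

(2) Apply the theorem to the algebra $\ba$ of clopen subsets of the given space. This algebra is complete and has size at most $2^\kappa$, and $K(\de)$ is homeomorphic to its Stone space.
\end{proof}

\begin{rmk}
A narrow space has cellularity at most $\kappa$. We do not know whether Theorem \ref{t:main}(4) can be extended to all subspaces of cellularity at most $\kappa$.
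\end{rmk}

\section*{Appendix}

For completeness, here are the proofs of the two standard facts stated in \S2.

\begin{proof}[Proof of Fact \ref{f:increasing}]
Suppose that $f_\gamma$ has been chosen for all $\gamma<\nu$. Fix an injection $h:\nu\to\kappa$ and put
\[
 f_\nu(l)=\sup\{f_\gamma(l)+1:\gamma<\nu,\ h(\gamma)<\mu_l\}.
\]
This is the supremum of at most $\mu_l$ ordinals below $\kappa_l=\mu_l^+$, so it is below $\kappa_l$. For each $\gamma<\nu$ we have $h(\gamma)<\mu_l$ for large $l$, and then $f_\gamma(l)<f_\nu(l)$.
\end{proof}

\begin{proof}[Proof of Fact \ref{f:dense}]
Let $\ba$ be a complete Boolean algebra which is a dense subalgebra of $\ba'$, and let $y\in\ba'$. Let $b$ be the supremum in $\ba$ of $H=\{a\in\ba:a\le y\}$.

If $y\setminus b\ne0$, some nonzero $a\in\ba$ lies below it. Then $a\in H$, so $a\le b$, which is impossible. If $b\setminus y\ne0$, some nonzero $a\in\ba$ lies below it. Then $b\setminus a$ is a smaller upper bound of $H$ in $\ba$, which is also impossible. So $y=b\in\ba$.
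\end{proof}

\end{document}
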